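# Minimax rates for autocovariance operators of Hilbert space-valued linear processes with long-range dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the autocovariance operators of a long-range dependent linear process in a Hilbert space can be estimated. The memory of the process is an unknown self-adjoint operator with spectrum in a compact set $K$, where $d=\max K\in(1/4,1/2)$. In the worst case, the sample autocovariance operators have error $N^{2d-1}$ and Rosenblatt fluctuations. We prove that the minimax risk is $N^{-\theta(K)+o(1)}$, where $2\theta(K)$ is the probability that planar Brownian motion started at $1-d$ reaches the line $\operatorname{Re}z=1/2+d$ before $K$. Hence the Rosenblatt rate is never optimal, and the parametric exponent is attained exactly when $K$ has logarithmic capacity zero. If only the upper bound $d$ is known, the optimal exponent is $\pi^{-1}\arccos(4d-1)$. It is attained by an explicit estimator whose smooth functionals are asymptotically normal. This gives confidence intervals that are valid in the Gaussian, boundary, Rosenblatt and mixed regimes alike.

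## 1 Introduction

Let $\mathbb H$ be a real, separable, infinite-dimensional Hilbert space, and consider the linear process

$$X_n=\sum_{j=0}^\infty (j+1)^{T-I}\varepsilon_{n-j},\qquad n\in\mathbb Z. \tag{1.1}$$

Here the $\varepsilon_j$ are i.i.d. and centered, and $T$ is a bounded self-adjoint operator whose spectrum is bounded above by $d<1/2$. Neither $T$ nor the law of $\varepsilon_0$ is known. We study the estimation of $\Gamma_h\doteq \mathrm E(X_h\otimes X_0)$ from $X_1,\dots,X_N$.

The standard estimator is the sample autocovariance operator

$$\widehat\Gamma_{N,h}\doteq \frac1N\sum_{n=1}^{N-h}X_{n+h}\otimes X_n .$$

For real-valued processes, it converges at rate $N^{-1/2}$ when $d<1/4$. When $d>1/4$, the rate is $N^{2d-1}$ and the limit is not Gaussian; see Rosenblatt (1961) and Horváth and Kokoszka (2008). In Hilbert spaces, Mas (2002) treated short-range dependence, and Düker and Zoubouloglou (2025) established both regimes for (1.1). They left open the boundary and mixed cases, in which the spectrum of $T$ touches or straddles $1/4$. Düker, Ruiz-Medina and Zoubouloglou (2026) proved non-central limit theorems for nonlinear maps of Gaussian sequences.

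These theorems describe a given statistic, and do not say whether the slow rate belongs to the problem or to the estimator. In one dimension it belongs to the estimator, since Whittle's method is $\sqrt N$-consistent in parametric long memory models (Fox and Taqqu, 1986; Giraitis and Surgailis, 1990). In infinite dimensions, $T$ may have continuous spectrum and need not commute with the covariance of the noise. To our knowledge, neither a faster estimator nor a nontrivial lower bound was known in this setting.

We show that the optimal rate is in general neither $N^{2d-1}$ nor $N^{-1/2}$. If the spectrum of $T$ lies in a compact set $K$ with maximum $d>1/4$, the optimal exponent is given by a harmonic measure (Theorem 3.1). If one only knows that $T\le dI$, the exponent is

$$\theta_d\doteq\frac1\pi\arccos(4d-1), \tag{1.2}$$

and a weighted periodogram attains it (Theorem 3.2). The gain is polynomial throughout $(1/4,1/2)$:

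| $d$ | 0.30 | 0.375 | 0.45 | 0.49 |
|---|---|---|---|---|
| sample autocovariance, $1-2d$ | 0.400 | 0.250 | 0.100 | 0.020 |
| optimal, $\theta_d$ | 0.436 | 0.333 | 0.205 | 0.090 |

The exponent comes from analytic continuation. Frequencies below $1/N$ contribute $N^{2d-1}$ to $\Gamma_h$ and cannot be resolved from the sample. Their contribution has to be extrapolated from higher frequencies, and the cost of doing so depends on the potential-theoretic size of $K$.

Several ingredients have precedents. The link between minimax estimation and optimal recovery is developed in Donoho (1994), and Polyanskiy and Wu (2019) combine it with complex analysis. Power laws in deterministic analytic continuation are classical; see Trefethen (2020). Brown and Grabovsky (2024) obtain an inverse trigonometric exponent for the extrapolation of completely monotone functions.

Our main new steps are two reductions of the operator problem to a scalar one. For the upper bound, we prove a quantitative form of the uniqueness of causal spectral factorization, which compares two non-commuting memory operators (Proposition 4.2). For the lower bound, a symmetry argument shows that no estimator can recover the part of $\Gamma_0$ outside the span of the data (Lemma 5.1).

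The problem is relevant to functional data analysis, where $\Gamma_0$ determines the principal components. For estimation with long-range dependent curves, see Li, Robinson and Shang (2020), Ruiz-Medina (2022) and Durand and Roueff (2024). The recent Gaussian approximation and bootstrap of Zhai, Kolar and Wu (2026) for large covariance matrices cover the range $d<1/4$. Theorem 3.3 gives Student intervals for any prescribed bound $d<1/2$, without estimating $T$.

Section 2 fixes notation and Section 3 states the results. Section 4 develops the extrapolation inequality. The main proofs are in Section 5, open questions in Section 6, and two technical lemmas in Appendix A.

## 2 Preliminaries

### 2.1 Notation and terminology

Fix $d\in(1/4,1/2)$ and a lag $h\ge0$. Throughout, $K\subset\mathbb R$ is closed and $\max K=d$. Positive constants $c,C$ may depend on $K$, $h$ and a small parameter $\eta$. Except in Remark 3.4(3) and Section 5.3, they do not depend on the process. We write $a_+=\max(a,0)$, denote the Riemann zeta function by $\zeta$, and set $\int_{\mathbb T}\doteq(2\pi)^{-1}\int_{-\pi}^{\pi}d\lambda$.

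We complexify $\mathbb H$ when needed and put $x\otimes y\doteq\langle\cdot,y\rangle x$. For operators, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to the Hilbert–Schmidt space $\mathrm{HS}$. The norm $\|\cdot\|_p$ is that of $L^p(\mathbb T)$ or $L^p(\mathbb T;\mathrm{HS})$.

Let $\mathcal P(K)$ be the class of processes (1.1) with $\operatorname{spec}T\subset K$ and $\mathrm E\|\varepsilon_0\|^4\le1$. The minimax risk is

$$\mathcal R_N(K)\doteq\inf_{\widetilde\Gamma}\ \sup_{\mathcal P(K)}\mathrm E\|\widetilde\Gamma(X_1,\dots,X_N)-\Gamma_h\|.$$

Note that $d<1-d<1/2+d$. For Brownian motion in $\mathbb C$ started at $1-d$, define

$$\theta(K)\doteq\tfrac12\,\mathrm P\big(\text{the path reaches }\{\operatorname{Re}a=\tfrac12+d\}\text{ before }K\big). \tag{2.1}$$

The function $\frac2\pi\operatorname{Re}\arccos(1+2d-2a)$ is bounded and harmonic between this line and $(-\infty,d]$, with boundary values 1 and 0 respectively. Therefore $\theta((-\infty,d])=\theta_d$. Strict concavity of $\arccos$ on $[0,1]$ gives

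$$1-2d<\theta_d\le\theta(K)\le\tfrac12. \tag{2.2}$$

The last inequality is an equality exactly when $K$ is polar, that is, has logarithmic capacity zero. We refer to Port and Stone (1978) for the potential theory used here.

### 2.2 Elements of operator theory

Let $T',T$ be bounded and self-adjoint. The maps $A\mapsto T'A$ and $A\mapsto AT$ are commuting self-adjoint operators on $\mathrm{HS}$, even when $T'$ and $T$ do not commute. By the spectral theorem, $\mathrm{HS}$ can be identified with an $L^2$ space on which they act as multiplication by two real functions. We call this the *joint representation*. For Borel functions $g_i$ of two variables, it defines maps $g_i(T',T)$ on $\mathrm{HS}$ with

$$\sum_i\|g_i(T',T)[A]\|^2\le\|A\|^2\sup_{a,b}\sum_i|g_i(a,b)|^2, \tag{2.3}$$

where $a$ and $b$ range over the two spectra.

Call an even weight $v>0$ on $\mathbb T\setminus\{0\}$ *admissible* if

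$$c|\mu/\lambda|^d\le v(\mu)/v(\lambda)\le C|\lambda/\mu|^d,\qquad 0<|\mu|\le|\lambda|\le\pi.$$

Since $2d<1$, the squares of such weights satisfy Muckenhoupt's $A_2$ condition uniformly. By Hunt, Muckenhoupt and Wheeden (1973), the Fourier projection $\Pi$ onto any finite or infinite interval of integers then satisfies

$$\|v\,\Pi g\|_2\le C\|vg\|_2. \tag{2.4}$$

### 2.3 Properties of the linear process

Put $\Sigma\doteq\mathrm E(\varepsilon_0\otimes\varepsilon_0)$ and, for $a\le d$,

$$u_j(a)\doteq(j+1)^{a-1},\qquad U_a(\lambda)\doteq\sum_{j\ge0}u_j(a)e^{-ij\lambda},\qquad m_a(\lambda)\doteq\sum_{1\le k\le\pi/|\lambda|}k^{a-1}.$$

The series (1.1) converges in $L^4$. Its spectral density is $f=f_{T,\Sigma}\doteq U_T\Sigma U_T^*$, and $\Gamma_h=\int_{\mathbb T}e^{ih\lambda}f$. The periodogram is $I_N\doteq N^{-1}S_N\otimes S_N$, where $S_N(\lambda)\doteq\sum_{n=1}^NX_ne^{-in\lambda}$. We write $I_N^\varepsilon$ for the periodogram of $\varepsilon_1,\dots,\varepsilon_N$.

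**Lemma 2.1.** *The following hold uniformly in $a\le d$ and $0<|\mu|\le|\lambda|\le\pi$.*

1. *We have $|U_a(\lambda)|\asymp m_a(\lambda)$. Moreover, $U_a$ extends holomorphically, with modulus at most $Cm_a(\lambda)$, to the disc of radius $c|\lambda|$ about $\lambda$.*
2. *The series $\sum_ju_j(a)z^j$ has real part at least $1/2$ for $|z|<1$.*
3. *We have $c|\lambda|^{-a_+}\le m_a(\lambda)\le C|\lambda|^{-d}$ and $1\le m_a(\mu)/m_a(\lambda)\le C|\lambda/\mu|^d$.*

*Proof:* Euler's integral gives $u_j(a)=\int_0^1t^j\,\pi_a(dt)$ for a probability measure $\pi_a$. Hence $\sum_j u_j(a)z^j=\int(1-tz)^{-1}\pi_a(dt)$, which proves (2).

For $z=e^{-i\lambda}$ the integrand stays in one quadrant, and

$$|1-te^{-i\lambda}|\asymp1-t+|\lambda|\asymp1-te^{-|\lambda|}.$$

Thus $|U_a(\lambda)|\asymp\sum_ju_j(a)e^{-j|\lambda|}\asymp m_a(\lambda)$, because $u_j(a)$ decreases in $j$. Moving $\lambda$ by $c|\lambda|$ changes the modulus of the denominator by a bounded factor. This proves (1).

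For (3), note that $m_a(\lambda)\ge\max(1,\lfloor\pi/|\lambda|\rfloor^a)$. Both $m_a(\lambda)$ and $m_a(\mu)/m_a(\lambda)$ are nondecreasing in $a$, and $m_d(\lambda)\asymp|\lambda|^{-d}$. ∎

Lemma A.1 below shows that the operator

$$Z_{N,h}\doteq\widehat\Gamma_{N,h}-\widehat\Gamma_{N,0}=\int_{\mathbb T}(e^{ih\lambda}-1)I_N$$

satisfies

$$\mathrm E\|Z_{N,h}-(\Gamma_h-\Gamma_0)\|\le CN^{-1/2}. \tag{2.5}$$

This allows us to concentrate on lag zero.

## 3 Main Results

The first result identifies the optimal exponent for every compact set of memory parameters.

**Theorem 3.1 (Minimax exponent).** *Let $K$ be compact with $\max K=d\in(1/4,1/2)$. Then, for every lag $h$,*

$$\mathcal R_N(K)=N^{-\theta(K)+o(1)},\qquad N\to\infty.$$

*The lower bound holds already for Gaussian innovations and for the loss in operator norm.*

By (2.2), the sample autocovariance operator is polynomially suboptimal over every such class. The exponent is $1/2$ if $K$ is countable, and is smaller than $1/2$ if $K$ contains an interval.

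We next give an explicit estimator that uses only $d$. Define $\kappa$ by $e^{\pi\kappa}=N(\log N)^{10}$, and put

$$F_\kappa(s)\doteq\frac{\cosh\big(\kappa\arccos(1+4d-2s)\big)}{\cosh(\pi\kappa\theta_d)}.$$

Since $\cosh$ is even, $F_\kappa$ is holomorphic on $\operatorname{Re}s<1+2d$. It is bounded there, and $F_\kappa(1)=1$. By the Paley–Wiener theorem in the variable $\log(1/\lambda)$, there is a real function $W$ on $(0,1)$ such that

$$\int_0^1W(\lambda)\lambda^{-s}d\lambda=\frac{1-F_\kappa(s)}{1-s},\qquad\operatorname{Re}s<1+2d. \tag{3.1}$$

Extend $W$ to an even function with $W=1$ on $[1,\pi]$, and set

$$\widetilde\Gamma_{N,h}\doteq\int_{\mathbb T}WI_N+Z_{N,h}=\widehat\Gamma_{N,h}-\int_{\mathbb T}(1-W)I_N. \tag{3.2}$$

The same correction is subtracted at every lag. It estimates the realized Rosenblatt fluctuation of $\widehat\Gamma_{N,h}$.

**Theorem 3.2 (Arccosine law).** *For all large $N$,*

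$$c\,(N\log N)^{-\theta_d}\le\mathcal R_N((-\infty,d])\le\sup_{\mathcal P((-\infty,d])}\mathrm E\|\widetilde\Gamma_{N,h}-\Gamma_h\|\le CN^{-\theta_d}(\log N)^5.$$

The correction also restores asymptotic normality. Let $\varphi:\mathrm{HS}\to\mathbb R$ be measurable, and suppose that for some $\psi\in\mathrm{HS}$ with $\psi+\psi^*\neq0$,

$$\varphi(\Gamma_h+A)=\varphi(\Gamma_h)+\langle\psi,A\rangle+O(\|A\|^2),\qquad A\to0. \tag{3.3}$$

Examples are the entries $\langle\Gamma_hx,y\rangle$ with $x,y\ne0$, and the simple eigenvalues of $\Gamma_0$.

**Theorem 3.3 (Gaussian inference in all regimes).** *Fix a process (1.1) with $T\le dI$, $\mathrm E\|\varepsilon_0\|^4<\infty$ and injective $\Sigma$. Suppose (3.3) holds, and fix an integer $r\ge2$. Let $\varphi_1,\dots,\varphi_r$ be the values of $\varphi(\widetilde\Gamma_{N,h})$ on $r$ consecutive blocks of $N$ observations. Then there are numbers $s_N=N^{-\theta_d+o(1)}$ such that*

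$$s_N^{-1}\big(\varphi_k-\varphi(\Gamma_h)\big)_{k\le r}\xrightarrow{\ \mathrm d\ }\mathcal N(0,I_r).$$

*In particular, let $\bar\varphi$ and $S$ be the sample mean and standard deviation of the $\varphi_k$. Then $\sqrt r\,(\bar\varphi-\varphi(\Gamma_h))/S$ converges to Student's law with $r-1$ degrees of freedom.*

**Remark 3.4.**

1. Theorem 3.3 allows the spectrum of $T$ to touch or straddle $1/4$. Inference in these cases therefore does not require the limit law of $\widehat\Gamma_{N,h}$. Studentizing by blocks is a standard device; see Ibragimov and Müller (2010).

2. The estimator (3.2) is linear in the periodogram. Its risk bound therefore also holds for $AX_n$, where $A$ is any contraction. This covers partially observed curves and real-valued mixtures of power laws.

3. For a fixed process, $d$ can be chosen from the data. Let $\Sigma$ be injective, let $d^*\doteq\max\operatorname{spec}T\in(1/4,1/2)$, and put $n=\lfloor\sqrt N\rfloor$. Then $\Gamma_n-\Gamma_{2n}=g_n(T,T)[\Sigma]$, where $g_n(a,b)=\sum_j(u_{j+n}(a)-u_{j+2n}(a))u_j(b)$. We have $0\le g_n\le Cn^{2d^*-1}$, and $g_n(a,b)\ge cn^{a+b-1}$ for $a,b\ge1/4$. Hence $\|\Gamma_n-\Gamma_{2n}\|=n^{2d^*-1+o(1)}$. By Lemma A.1, the sample version has error $O_P(n^{2d^*-1}\sqrt{n/N})$, so
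$$\hat d\doteq\frac12+\frac{\log\|\widehat\Gamma_{N,n}-\widehat\Gamma_{N,2n}\|}{2\log n}\xrightarrow{\ \mathrm P\ }d^*.$$
Suppose $d^*+3\eta<1/2$, and tune (3.2) with the least multiple of $\eta$ above $\hat d+\eta$. With probability tending to one, this is one of finitely many points of $[d^*,d^*+3\eta]$. The error is therefore $O_P(N^{-\theta_{d^*+3\eta}}(\log N)^5)$.

## 4 Extrapolation of Spectral Density Operators

In this section $K$ is compact. We show that two models whose spectral densities are close in an estimable norm have close covariance operators. Fix $\eta\in(0,1)$ and, for $\tau\in(0,1)$, put

$$\omega\doteq1-2\theta(K),\qquad M\doteq\tau^{-\omega-3\eta}.$$

We begin with a scalar approximation result.

**Lemma 4.1.** *There are real numbers $w_*(b)$ and $w_j(b)$, $j\ge0$, Borel in $b\in K$, such that for all $a,b\in K$,*

$$\Big|\sum_{j\ge0}u_j(a)\big(u_j(b)-w_j(b)\big)\Big|\le C\tau M, \tag{4.1}$$

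$$\Big\||\lambda|^{b_+-2d}\Big(\sum_{j\ge0}w_j(b)e^{ij\lambda}-w_*(b)\Big)\Big\|_2\le CM. \tag{4.2}$$

*Proof:* **Step 1: a Blaschke product.** Put $p=2d-1/2$ and $K'=1/2+d-K\subset[1/2,\infty)$. Then $\omega$ is the probability that Brownian motion from $p$ hits $K'$ before the imaginary axis. We claim that there are $q\in(0,1)$ and a finite product

$$B(z)=\prod_k\frac{x_k-z}{x_k+z},\qquad x_k\ge\tfrac12,$$

such that

$$|B|\le q\ \text{ on }K',\qquad B(p)\ge q^{\omega+\eta}. \tag{4.3}$$

Hitting probabilities are continuous along decreasing sequences of compact sets. So there is a finite union $K''\subset[1/2,\infty)$ of nondegenerate compact intervals that contains $K'$ and is hit from $p$ with probability at most $\omega+\eta/2$. As a function of the starting point $z$, the probability of hitting $K''$ is a Green potential

$$g_\nu(z)=\int\log\Big|\frac{x+z}{x-z}\Big|\,\nu(dx),$$

where $\nu$ is a finite measure on $K''$, and $g_\nu=1$ on $K''$.

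Approximate $\nu$ weakly by measures $\nu_n$ made of $n$ equal atoms in $K''$. Then $g_{\nu_n}(p)\to g_\nu(p)$. Truncating the kernel and applying Dini's theorem gives $\liminf_n\min_{K''}g_{\nu_n}\ge1$. If the $x_k$ are the atoms of $\nu_n$, then $-\log|B|$ is a positive multiple of $g_{\nu_n}$. For large $n$, this yields (4.3).

Let $t=d-b\ge0$, and let $B_t$ be the product with zeros $x_k+t$. Comparing factors, we get $|B_t|\le q$ on $K'+t$ and $B_t(p)\ge B(p)$. On $\operatorname{Re}z\ge-\delta$, each factor has modulus at most $(1+2\delta)/(1-2\delta)$. Fix $\delta\in(0,1/4)$ so small that $|B_t|\le q^{-\eta}$ there, for all $t\ge 0$.

**Step 2: the weights.** Let $n$ now be the least integer with $q^n\le\tau$. Fix an integer $\ell\ge2/\eta$, and set

$$F(y)=\Big(\frac{B_t(y+p)}{B_t(p)}\Big)^n\,\frac{\tau^{\eta y}}{(1+y)^{\ell+2}}.$$

Then $F(0)=1$, and $|F(y)|\le CM|1+y|^{-\ell-2}$ for $\operatorname{Re}y\ge-p-\delta$. By Laplace inversion, $F(y)=\int e^{-xy}\rho(x)\,dx$ for a real function $\rho\in C^\ell$ supported in $[\eta\log(1/\tau),\infty)$. It satisfies

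$$\int\rho=1,\qquad|\rho^{(k)}(x)|\le CMe^{-(p+\delta)x}\quad(0\le k\le\ell). \tag{4.4}$$

Define $w_j(b)=u_j(b)\int_{\log(j+1)}^\infty\rho$.

**Step 3: proof of (4.1).** Let $y=1-a-b\ge1-2d$. The sum in (4.1) equals $\sum_{k\ge1}g(k)$, where $g(x)=x^{-1-y}\int_0^{\log x}\rho$. Also $\int g=F(y)/y$. Since $y+p\in K'+t$, we have $|F(y)|\le C\tau M$.

The function $g$ vanishes for $x\le\tau^{-\eta}$, and $|g^{(\ell)}(x)|\le CMx^{-1-\ell}$. The Euler–Maclaurin formula gives

$$\Big|\sum_kg(k)-\int g\Big|\le C\int|g^{(\ell)}|\le CM\tau^{\eta\ell}\le C\tau M.$$

**Step 4: proof of (4.2).** Let $\gamma=2d-b_+$. Choose $\beta\in\{\gamma+\frac12+\frac\delta2,\ \gamma+\frac12+\delta\}$ with $|\beta-1|\ge\delta/4$. Then $1/2<\beta<7/4$, and (4.4) gives

$$|w_j|+(j+1)|w_{j+1}-w_j|\le CM(j+1)^{-\beta}.$$

Put $w_*=0$ if $\beta<1$, and $w_*=\sum_jw_j$ if $\beta>1$. Split the series at $j=1/|\lambda|$ and sum its tail by parts. This gives $|\sum_jw_je^{ij\lambda}-w_*|\le CM|\lambda|^{\beta-1}$. Since $2(\beta-1-\gamma)\ge\delta-1$, (4.2) follows. ∎

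Let $\mathcal M$ be the set of pairs $(T,\Sigma)$ with $\operatorname{spec}T\subset K$, $\Sigma\ge0$ and $\operatorname{tr}\Sigma\le1$. For $\tilde f\in L^2(\mathbb T;\mathrm{HS})$ with self-adjoint values, define

$$\mathcal D_{T,\Sigma}(\tilde f)\doteq\big\||\lambda|^dU_T^{-1}(\tilde f-f_{T,\Sigma})\big\|_2.$$

**Proposition 4.2.** *Let $(T,\Sigma),(T',\Sigma')\in\mathcal M$ have covariance operators $\Gamma_0,\Gamma_0'$. Then, for every such $\tilde f$,*

$$\|\Gamma_0-\Gamma_0'\|\le CM\big(\tau+\mathcal D_{T,\Sigma}(\tilde f)+\mathcal D_{T',\Sigma'}(\tilde f)\big).$$

*Proof:* Write $\mathcal D$ for the sum of the two discrepancies, and $f,f'$ for the two spectral densities. Set $\Psi=U_{T'}^{-1}(f-f')(U_T^*)^{-1}$. Then

$$\Psi=\underbrace{(U_{T'}^{-1}U_T-I)\Sigma}_{\Psi_+}+(\Sigma-\Sigma')-\big((U_T^{-1}U_{T'}-I)\Sigma'\big)^*.$$

By Lemma 2.1(2), and since $u_0=1$, the term $\Psi_+$ contains only strictly positive powers of $e^{-i\lambda}$. The last term contains only strictly negative powers. Thus $\Psi_+$ is a Fourier projection of $\Psi$, and $\Sigma-\Sigma'=\int_{\mathbb T}\Psi$.

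Pass to the joint representation, where $T'$ acts on the left as $a'$ and $T$ acts on the right as $b$. By Lemma 2.1, the weight $v=|\lambda|^d\min(m_{a'},m_b)$ is admissible. Both $v/|U_{a'}|$ and $v/|U_b|$ are at most $C|\lambda|^d$. Write $f-f'=(\tilde f-f')-(\tilde f-f)$, and take adjoints in the second term. This gives $\|v\Psi\|_2\le C\mathcal D$.

Apply (2.4) at each point of the representation, and use $\|1/v\|_2\le C$ for the constant term. We obtain

$$\|v\Psi_+\|_2+\|\Sigma-\Sigma'\|\le C\mathcal D. \tag{4.5}$$

Let $\Phi=U_{T'}\Psi_+=(U_T-U_{T'})\Sigma$. Its coefficients are $\Phi_j=(u_j(T)-u_j(T'))\Sigma$. By Lemma 2.1,

$$v/|U_{a'}|\ge c|\lambda|^d\min(1,m_b/m_{a'})\ge c|\lambda|^{2d-b_+},$$

and therefore $\||\lambda|^{2d-b_+}\Phi\|_2\le C\mathcal D$. Since $\Phi_0=0$, Parseval's identity and (4.2) yield

$$\Big\|\sum_j\Phi_jw_j(T)\Big\|=\Big\|\int_{\mathbb T}\Phi\cdot\Big(\sum_jw_j(T)e^{ij\lambda}-w_*(T)\Big)\Big\|\le CM\mathcal D.$$

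Let $e(a,b)$ denote the sum in (4.1). Then

$$\sum_j\Phi_j\,(u_j-w_j)(T)=e(T,T)[\Sigma]-e(T',T)[\Sigma],$$

which has norm at most $C\tau M$ by (2.3). Hence $\|\sum_j\Phi_ju_j(T)\|\le CM(\tau+\mathcal D)$.

Finally,

$$\Gamma_0-\Gamma_0'=\sum_j\Phi_ju_j(T)+\sum_ju_j(T')(\Sigma-\Sigma')u_j(T)+\sum_ju_j(T')\Sigma'\big(u_j(T)-u_j(T')\big).$$

The second sum has norm at most $\zeta(2-2d)\|\Sigma-\Sigma'\|$, which (4.5) controls. Up to sign, the third sum is the adjoint of the first with the two models interchanged. ∎

## 5 Proofs of Main Results

### 5.1 Proof of Theorem 3.1

**Upper bound.** By (2.5), we may take $h=0$. We first construct $\tilde f$ from the data so that

$$\mathrm E\,\mathcal D_{T,\Sigma}(\tilde f)^2\le CN^{-1}(\log N)^2. \tag{5.1}$$

Consider the intervals $J=\pm(2^{-k}\pi,2^{1-k}\pi]$ with $1\le k\le\log_2N$. On each $J$, let $\tilde f$ be the $L^2(J)$ projection of $I_N$ onto operator-valued polynomials of degree at most $A\log N$, where $A$ is a large constant. Put $\tilde f=0$ elsewhere.

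The uncovered interval around zero contributes at most $C/N$ to (5.1), because $\||\lambda|^dU_T^{-1}f(\lambda)\|\le C$. On $J$, Lemma 2.1 lets us replace $|\lambda|^dU_T^{-1}$ by $\chi(T)$, where $\chi(a)=|J|^d/m_a(|J|)$.

The function $\chi(T)f$ is holomorphic and bounded by $C$ on a $c|J|$-neighborhood of $J$. Its polynomial approximation error therefore decays geometrically in the degree, and is at most $C/N$ when $A$ is large. For the stochastic error, apply Lemma A.1(1) to each orthonormal polynomial on $J$. Each contributes at most $C/N$, and there are $O((\log N)^2)$ of them in total. This proves (5.1).

Now choose $(T',\Sigma')\in\mathcal M$ that minimizes $\mathcal D_{T',\Sigma'}(\tilde f)$ up to $1/N$. This can be done measurably. Indeed, the discrepancies are continuous functions of $\tilde f$ on a separable space, so their infimum equals that of a fixed countable subfamily. Proposition 4.2 with $\tau=N^{-1/2}$ gives

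$$\mathrm E\|\Gamma_0'-\Gamma_0\|\le CN^{-\theta(K)+3\eta/2}\log N.$$

Since $\eta$ is arbitrary, the upper bound follows.

**Lower bound.** We prove that, for every closed $K$ with $\max K=d$ and all large $N$,

$$\mathcal R_N(K)\ge c\,(N\log N)^{-\theta(K)}. \tag{5.2}$$

Only Gaussian processes and the operator norm are used.

Suppose first that $\theta(K)=1/2$. Take $T=dI$ and one-dimensional noise, with two variances in ratio $1+N^{-1/2}$. The two laws of the sample have bounded Kullback–Leibler divergence, so Le Cam's two-point bound gives the lower bound $cN^{-1/2}$.

From now on $\theta\doteq\theta(K)<1/2$, and by (2.5) we may take $h=0$. Stop the Brownian motion in (2.1) when it first meets $K$ or the line. Let $\nu$ and $\nu'$ be the laws of its final position, conditioned to lie on $K$ and on the line respectively. For i.i.d. standard normal variables $\xi_n$, put

$$Y_n(a)=\sum_ju_j(a)\xi_{n-j},\qquad\|x\|_*^2=\mathrm E\Big|\sum_{n=1}^Nx_nY_n(d)\Big|^2,$$

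and define the random variable $\Delta\ge 0$ by

$$\Delta^2=\min_{x\in\mathbb R^N}\Big\{\int\Big|\zeta(2-d-a)-\sum_nx_nY_n(a)\Big|^2\nu(da)+\|x\|_*^2\Big\}. \tag{5.3}$$

The next two lemmas imply (5.2).

**Lemma 5.1.** *The minimax risk in operator norm over the Gaussian members of $\mathcal P(K)$ is at least $c\,\mathrm E\Delta$.*

*Proof:* Consider a Gaussian process of the form (1.1) in a finite-dimensional space $\mathbb H'$, with $\operatorname{spec}T\subset K$ and $\mathrm E\|\varepsilon_0\|^4\le1$. Embed $\mathbb H'\oplus\mathbb H'$ in $\mathbb H$, place the process in the first summand, and extend $T$ by $dI$. Let $O$ be an independent Haar orthogonal map of $\mathbb H'\oplus\mathbb H'$. Given $O$, the process $OX$ belongs to $\mathcal P(K)$ and has covariance $O\Gamma_0O^*$.

Let $\Pi$ be the projection in $\mathbb H'$ onto the span of $X_1,\dots,X_N$, and set

$$R=\begin{pmatrix}\Pi&I-\Pi\\ I-\Pi&\Pi\end{pmatrix}.$$

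This orthogonal map fixes the data. Moreover, $OR$ is Haar distributed and independent of $X$. Jointly with the observed sample $(OX_n)_{n\le N}$, the operators $O\Gamma_0O^*$ and $OR\Gamma_0R^*O^*$ therefore have the same law. By the triangle inequality, the risk of any estimator, averaged over $O$, is at least

$$\tfrac12\mathrm E\|\Gamma_0-R\Gamma_0R^*\|_{\rm op}\ge\tfrac12\mathrm E\|(I-\Pi)\Gamma_0\|_{\rm op}. \tag{5.4}$$

The last inequality is read off from the second block row.

Now draw $a_1,\dots,a_P$ independently from $\nu$, and take $\mathbb H'=\mathbb R\oplus\mathbb R^P\oplus\mathbb R^P$ with

$$T=d\oplus\operatorname{diag}(a_1,\dots,a_P)\oplus dI,\qquad\varepsilon_n=\tfrac13\big(\xi_n,\ P^{-1/2}\xi_n\mathbf 1,\ P^{-1/2}\xi_n'\big).$$

Here $\mathbf 1=(1,\dots,1)$, and the $\xi'_n$ are independent standard normal vectors in $\mathbb R^P$. Then $\mathrm E\|\varepsilon_0\|^4\le1$. If $e_0$ is the first basis vector, the last two components of $\Gamma_0e_0$ are $\frac19P^{-1/2}(\zeta(2-d-a_k))_{k\le P}$ and $0$. Consequently,

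$$81\,\|(I-\Pi)\Gamma_0e_0\|^2\ge\inf_x\frac1P\sum_{k=1}^P\Big\{\Big|\zeta(2-d-a_k)-\sum_nx_nY_n(a_k)\Big|^2+\Big|\sum_nx_nY_n^{(k)}\Big|^2\Big\},$$

where the $Y^{(k)}$ are independent copies of $Y(d)$.

Let $P\to\infty$ with $N$ fixed. By the law of large numbers, the coefficients of this quadratic function of $x$ converge almost surely to those in (5.3). The limiting quadratic part is positive definite, so the infima converge to $\Delta^2$. Fatou's lemma and (5.4) finish the proof. ∎

**Lemma 5.2.** *With probability at least $1/2$, we have $\Delta\ge c(N\log N)^{-\theta}$.*

*Proof:* Write $\hat x(\lambda)=\sum_nx_ne^{in\lambda}$ and $D_N(\lambda)=\sum_{n=1}^Ne^{in\lambda}$. Then $\|x\|_*=\|\hat xU_d\|_2$ and $\hat x=\hat x*D_N$. By the Cauchy–Schwarz inequality and Lemma 2.1,

$$\sup_{x\in\mathbb C^N}\frac{|\hat x(\lambda)|^2}{\|x\|_*^2}\le\big(|D_N|^2*|U_d|^{-2}\big)(\lambda)\le CN(|\lambda|+1/N)^{2d}.$$

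The left side is the sum of $|\hat x(\lambda)|^2$ over a $\|\cdot\|_*$-orthonormal basis. Thus every moving average $Z$ of the $\xi_n$, with transfer function $V$, satisfies

$$\mathrm E\sup_x\frac{|\sum_nx_nZ_n|^2}{\|x\|_*^2}\le CN\int_{\mathbb T}(|\lambda|+1/N)^{2d}|V|^2. \tag{5.5}$$

Split $Y(a)=Y'(a)+Y''(a)$, with coefficients $(1-j/N)_+u_j(a)$ and $\min(j/N,1)u_j(a)$ respectively. Denote the transfer functions by $V_a'$ and $V_a''$. Each $Y_n'(a)$ is a Dirichlet polynomial, so it is entire in $a$ and bounded on left half-planes.

For real $a\le d$, the coefficients of $Y''(a)$ have total variation at most $CN^{d-1}$. Together with Lemma 2.1, this gives

$$|V_a''(\lambda)|\le C\min\big(|\lambda|^{-d},\,N^{d-1}|\lambda|^{-1}\big).$$

For $\operatorname{Re}a=1/2+d$, summation by parts beyond $j=1/|\lambda|$ gives

$$|V_a'(\lambda)|\le C(1+|a|)(|\lambda|+1/N)^{-1/2-d}.$$

The right side of (5.5) is therefore at most $C$ in the first case, and at most $C(1+|a|)^2N\log N$ in the second. By Markov's inequality, with probability at least $1/2$ the following hold for all $x$ simultaneously:

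$$\int\Big|\sum_nx_nY_n''(a)\Big|^2\nu(da)\le C\|x\|_*^2,\qquad\int\frac{|\sum_nx_nY_n'(a)|^2}{(1+|a|)^2}\,\nu'(da)\le C\|x\|_*^2\,N\log N. \tag{5.6}$$

Let $x$ be the minimizer in (5.3), and define

$$G(a)=\frac{1-d-a}{(2-a)^2}\Big(\zeta(2-d-a)-\sum_nx_nY_n'(a)\Big).$$

For $\operatorname{Re}s\ge1/2$, we have $|\zeta(s)-(s-1)^{-1}|\le C(1+|s|)$. Hence $G$ is holomorphic and bounded on $\operatorname{Re}a\le1/2+d$. The pole of $\zeta$ forces $G(1-d)=(1+d)^{-2}$, whatever the value of $x$.

Since $\log|G|$ is subharmonic and bounded above, Jensen's inequality and (5.6) give

$$(1+d)^{-4}\le\Big(\int|G|^2d\nu\Big)^{1-2\theta}\Big(\int|G|^2d\nu'\Big)^{2\theta}\le C\Delta^{2-4\theta}\big(1+\Delta^2N\log N\big)^{2\theta}.$$

Thus either $\Delta\ge c$ or $\Delta^2(N\log N)^{2\theta}\ge c$. ∎

### 5.2 Proof of Theorem 3.2

The lower bound is (5.2). For the upper bound, put

$$L=\log N,\qquad e_N=e^{-\pi\kappa\theta_d}\le N^{-\theta_d},\qquad M_N=e^{\pi\kappa/2}e_N=\sqrt N\,L^5e_N.$$

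Let $z=1+4d-2s$. On the line $\operatorname{Re}s=1/2+2d$, we have $\operatorname{Re}\arccos z=\pi/2$, so $|F_\kappa|\le2M_N$. On the line $\operatorname{Re}s=3/4+2d$, we have $\operatorname{Re}z=-1/2$ and $\operatorname{Re}\arccos z\le2\pi/3$, so $|F_\kappa|\le2M_Ne^{\pi\kappa/6}$.

Apply Plancherel's theorem to (3.1) on the first line, and the Hausdorff–Young inequality on the second. This gives

$$\|W|\lambda|^{-2d}\|_2\le CM_N,\qquad\|W|\lambda|^{-2d}\|_4\le CM_NN^{1/6}L^2. \tag{5.7}$$

By Lemma A.1(1), $\mathrm E\|\int_{\mathbb T}W(I_N-f)\|\le Ce_NL^5$.

It remains to bound $\int_{\mathbb T}(1-W)f$. For real $s\le2d$, (3.1) gives

$$\int_0^1(1-W)\lambda^{-s}d\lambda=\frac{\cos(\kappa\operatorname{arcosh}z)}{(1-s)\cosh(\pi\kappa\theta_d)}.$$

This is $O(e_N)$ uniformly in $s\le 2d$. If $s\le d+1/8$, then $z\ge5/4$, and the first two derivatives in $s$ are $O(e_NL^2)$.

By Lemma A.2, $U_a\overline{U_b}$ is a mixture on $(0,1)$, with bounded total variation, of the following functions: $\lambda^{-s}$ with $s\le2d$, and $\lambda^{-s}(\log\lambda)^k$ with $s\le d+1/8$ and $k=1,2$. Negative frequencies give complex conjugates. Hence

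$$\sup_{a,b\le d}\Big|\int_{\mathbb T}(1-W)U_a\overline{U_b}\Big|\le Ce_NL^2. \tag{5.8}$$

By (2.3), $\|\int_{\mathbb T}Wf-\Gamma_0\|\le Ce_NL^2$. Together with (2.5), this proves the theorem. ∎

### 5.3 Proof of Theorem 3.3

We keep the notation of Section 5.2. Replace $\psi$ by its symmetric part, and define

$$B_j=\int_{\mathbb T}e^{ij\lambda}WU_T^*\psi U_T,\qquad Q_{kl}=\langle\varepsilon_k,B_{k-l}\varepsilon_l\rangle,\qquad Q=\sum_{1\le k<l\le N}Q_{kl}.$$

Then $B_{-j}=B_j^*$. By (5.7), $\sum_j\|B_j\|^2\le CM_N^2$, and by (5.8), $\|B_0\|\le C$.

Replace $I_N$ by $U_TI_N^\varepsilon U_T^*$. By Lemma A.1(2) and (5.7), this costs $O_P(e_NN^{-1/12}L^7)$. The diagonal part $N^{-1}\sum_kQ_{kk}$ has mean $\langle\psi,\int_{\mathbb T}Wf\rangle$ and variance $O(1/N)$. Using (5.8), (2.5) and (3.3), we get

$$\varphi(\widetilde\Gamma_{N,h})-\varphi(\Gamma_h)=2Q/N+O_P(e_NL^2). \tag{5.9}$$

Different blocks give independent copies of $Q$. Put $s_N=2N^{-1}\sqrt{\operatorname{Var}Q}$, so that $s_N\le Ce_NL^5$. It suffices to show that $s_N\ge ce_NL^3$ and that $Q$ is asymptotically normal.

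**The variance.** Let $G=\Sigma^{1/2}U_T^*\psi U_T\Sigma^{1/2}$ and $A_j=\Sigma^{1/2}B_j\Sigma^{1/2}$. The $A_j$ are the Fourier coefficients of $WG$, and

$$\operatorname{Var}Q=\sum_{j=1}^{N}(N-j)\|A_j\|^2.$$

On $[1/2,1]$, the function $G$ is smooth. It does not vanish there, because $\Sigma$ is injective and $U_T$ is invertible.

Choose $s$ so that $z=L+iL^2$. Write $\arccos z=\alpha+i\beta$. Then $\cos\alpha\cosh\beta=L$ and $\cosh\beta\ge|z|$, so $\alpha\ge\pi/2-C/L$. Thus $|F_\kappa(s)|\ge cM_N$. The interval $(0,1/2)$ contributes at most $CM_N2^{-L/2}$ to (3.1), and hence

$$\Big|\int_{1/2}^1W\lambda^{-s}d\lambda\Big|\ge cM_NL^{-2}.$$

Up to the factor $2\pi$, this integral is the inner product of $WG$ with the function $\lambda^{-\bar s}\|G(\lambda)\|^{-2}G(\lambda)\mathbf 1_{[1/2,1]}(\lambda)$. That function is bounded and has total variation $O(L^2)$. Its Fourier coefficients with $|j|>N/2$ therefore have $\ell^2$ norm $O(L^2N^{-1/2})$.

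Since $\|WG\|_2\le CM_N$, Parseval's identity gives $\sum_{|j|\le N/2}\|A_j\|^2\ge cM_N^2L^{-4}$. As $\|A_0\|\le C$, we conclude that

$$\operatorname{Var}Q\ge cNM_N^2L^{-4},\qquad s_N\ge ce_NL^3. \tag{5.10}$$

**Normality.** Each $Q_{kl}$ with $k\ne l$ is centered given either of its arguments. By Theorem 2.1 of de Jong (1987), $Q/\sqrt{\operatorname{Var}Q}$ is asymptotically standard normal provided that

$$\max_k\sum_{l\ne k}\mathrm EQ_{kl}^2=o(\operatorname{Var}Q)\quad\text{and}\quad\mathrm EQ^4\sim3(\operatorname{Var}Q)^2.$$

The maximum is $O(M_N^2)$, so the first condition holds by (5.10).

In the expansion of $\mathrm EQ^4$, every index must occur at least twice. Since $\mathrm EQ_{kl}^4\le C\|B_{k-l}\|^4$, the terms with at most three distinct indices contribute $O(NM_N^4)$. Disjoint double pairs contribute $3(\operatorname{Var}Q)^2+O(NM_N^4)$. The remaining terms are four-cycles. Their sum is $O(\operatorname{tr}\mathbf A^4+NM_N^4)$, where $\mathbf A=(A_{k-l}\mathbf 1_{k\ne l})_{k,l\le N}$.

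The operator $\mathbf A$ is a compression of multiplication by $WG-A_0$. Jensen's trace inequality and (5.7) give

$$\operatorname{tr}\mathbf A^4\le N\|WG-A_0\|_4^4\le CN^{5/3}L^8M_N^4.$$

By (5.10), all of these errors are $o((\operatorname{Var}Q)^2)$. Together with (5.9), this proves the joint convergence. The Student limit follows from the continuous mapping theorem. ∎

## 6 Some Open Questions

Our results determine exponents for the model (1.1). They leave three finer matters unresolved.

**Question 1.** The two bounds in Theorem 3.2 differ by a power of $\log N$. What is the exact order of the risk? The same question arises for the $N^{o(1)}$ factor in Theorem 3.1, in particular for polar sets $K$.

**Question 2.** Remark 3.4(3) adapts to $d$ for each fixed process. Can one estimator attain $\theta(K)$ uniformly over several classes at once?

**Question 3.** The proof of Lemma 5.1 lets the dimension tend to infinity with $N$ fixed. How does the exponent interpolate between $1/2$ and $\theta(K)$ when the dimension is a small power of $N$?

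## A Some Technical Results

The first lemma controls weighted periodograms without any smoothness of the weight. Its second part is a Bartlett-type approximation; see Bhansali, Giraitis and Kokoszka (2007) for scalar results of this kind.

**Lemma A.1.** *Let $V\in L^2(\mathbb T)$, let $\chi$ be a bounded Borel function, and put $[V]_p=\sup_{a\le d}|\chi(a)|\,\|Vm_a|\lambda|^{-d}\|_p$. Uniformly over $\mathcal P((-\infty,d])$,*

1. $\mathrm E\|\chi(T)\int_{\mathbb T}V(I_N-f)\|^2\le CN^{-1}[V]_2^2$,
2. $\mathrm E\|\chi(T)\int_{\mathbb T}V(I_N-U_TI_N^\varepsilon U_T^*)\|^2\le CN^{-3/2}[V]_4^2$.

*For $\chi=1$, we have $[V]_p\le C\|V|\lambda|^{-2d}\|_p$.*

*Proof:* Write $S_N(\lambda)=\sum_kp_k(\lambda,T)\varepsilon_k$, where

$$p_k(\lambda,a)=\frac1{2\pi}\int_{-\pi}^\pi e^{-ik\mu}D_N(\mu-\lambda)U_a(\mu)\,d\mu.$$

Replacing $U_a(\mu)$ by $U_a(\lambda)$ gives $p_k^0(\lambda,a)=U_a(\lambda)e^{-ik\lambda}\mathbf 1_{1\le k\le N}$. Let $\varrho(\lambda)=(1+N|\lambda|)^{-4/5}$. We claim that

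$$\sum_k|p_k(a)-p_k^0(a)|^2\le CNm_a^2\varrho,\qquad\Big|\sum_kp_k(a)\overline{p_k(b)}-NU_a\overline{U_b}\Big|\le CNm_am_b\varrho. \tag{A.1}$$

By Parseval's identity, each left side is at most $N$ times the average of a nonnegative function against the Fejér kernel $N^{-1}|D_N(\mu-\lambda)|^2$. Put $m=m_am_b$, with $b=a$ for the first bound. By Lemma 2.1, that function is at most $Cm(\lambda)|\mu-\lambda|/|\lambda|$ when $|\mu-\lambda|\le|\lambda|/2$. It is at most $C(m(\mu)+m(\lambda))$ everywhere. Moreover, $m$ decreases in $|\mu|$ and $\int_0^xm\le Cxm(x)$.

If $N|\lambda|\le1$, the average is thus at most $Cm(\lambda)$. Otherwise, the region $|\mu-\lambda|\le|\lambda|/2$ contributes at most $Cm(\lambda)\log(2N|\lambda|)/(N|\lambda|)$, and its complement at most $Cm(\lambda)/(N|\lambda|)$. This proves (A.1).

Next, for $y\in\ell^2$, the function $\sum_ky_kp_k(\cdot,a)$ is a partial Fourier sum of $U_a\sum_ky_ke^{-ik\lambda}$. Apply (2.4) with $v=1/m_a$ and dualize. For all $g$, this gives

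$$\sum_k\Big|\int_{\mathbb T}g\,p_k(a)\Big|^2\le C\|gm_a\|_2^2. \tag{A.2}$$

The same bound holds for $p_k^0$, by Bessel's inequality.

Consider now an array $\beta_{kl}(a,b)$ and a function $g(a,b)$. After centering, the terms $\beta_{kl}(T,T)[\varepsilon_k\otimes\varepsilon_l]$ belonging to different unordered pairs $\{k,l\}$ are orthogonal. So (2.3) gives

$$\mathrm E\Big\|\sum_{k,l}\beta_{kl}(T,T)[\varepsilon_k\otimes\varepsilon_l]-g(T,T)[\Sigma]\Big\|^2\le\sup_{a,b}\Big|\sum_k\beta_{kk}-g\Big|^2+3\sup_{a,b}\sum_{k,l}|\beta_{kl}|^2. \tag{A.3}$$

For the arrays below, the infinite sums are justified by the $L^4$ convergence of (1.1).

For (1), take

$$\beta_{kl}=N^{-1}\chi(a)\int_{\mathbb T}Vp_k(a)\overline{p_l(b)},\qquad g=\chi(a)\int_{\mathbb T}VU_a\overline{U_b}.$$

By (A.1), $|\sum_k\beta_{kk}-g|\le C[V]_2\|\varrho\|_2\le CN^{-1/2}[V]_2$. Summing over $l$ with (A.2), and then over $k$ with (A.1), gives $\sum_{k,l}|\beta_{kl}|^2\le CN^{-1}[V]_2^2$.

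For (2), take $g=0$ and replace $p_k\overline{p_l}$ by $(p_k-p_k^0)\overline{p_l}+p_k^0\overline{(p_l-p_l^0)}$. The same steps give

$$\Big|\sum_k\beta_{kk}\Big|\le C[V]_4\|\varrho\|_{4/3}\le CN^{-3/4}[V]_4,$$

$$\sum_{k,l}|\beta_{kl}|^2\le CN^{-1}[V]_4^2\|\varrho\|_2\le CN^{-3/2}[V]_4^2.$$

In both cases, (A.3) completes the proof. ∎

The second lemma expands the transfer function in powers, uniformly in the memory parameter.

**Lemma A.2.** *For $a\le d$ and $0<\lambda\le1$,*

$$e^{-i\lambda}U_a(\lambda)=\int\lambda^{-s}\sigma_a(ds)+\log\lambda\int\lambda^{-s}\sigma_a'(ds),$$

*where $\sigma_a$ and $\sigma_a'$ are complex measures on $(-\infty,d]$ and $(-\infty,1/8]$ respectively, with total variation at most $C$.*

*Proof:* Let $\Gamma(\cdot)$ denote Euler's gamma function. For non-integer $a$, the expansion of the polylogarithm (NIST DLMF, 25.12.12) reads

$$e^{-i\lambda}U_a(\lambda)=\Gamma(a)(i\lambda)^{-a}+\sum_{k\ge0}\zeta(1-a-k)\frac{(-i\lambda)^k}{k!}.$$

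Write $a=\delta-n$, with $n\ge0$ an integer and $|\delta|\le1/2$. For $k<n$, the zeta values are bounded. For $k>n$, the functional equation bounds them by $C(k-n)!\,(2\pi)^{n-k}$. The terms with $k\ne n$ therefore have uniformly summable coefficients.

The two remaining terms add up to

$$\frac{(-i\lambda)^n}{n!}\Big[\Gamma(\delta)e^{-i\pi\delta/2}\prod_{k=1}^n(1-\delta/k)^{-1}\,\lambda^{-\delta}+\zeta(1-\delta)\Big].$$

The bracket equals $(\lambda^{-\delta}-1)/\delta+O(n+1)\lambda^{-\delta}+O(1)$, with coefficients that do not depend on $\lambda$. If $|\delta|\ge1/8$, this is already of the required form. Otherwise, use

$$\frac{\lambda^{-\delta}-1}{\delta}=-\log\lambda\int_0^1\lambda^{-t\delta}dt.$$

Integer values of $a$ follow by letting $\delta\to0$. ∎

## References

Bhansali, R. J., Giraitis, L. and Kokoszka, P. (2007). Approximations and limit theory for quadratic forms of linear processes. *Stochastic Process. Appl.* 117, 71–95.

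Brown, H. J. and Grabovsky, Y. (2024). On feasibility of extrapolation of completely monotone functions. *SIAM J. Math. Anal.* 56.

de Jong, P. (1987). A central limit theorem for generalized quadratic forms. *Probab. Theory Related Fields* 75, 261–277.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Ann. Statist.* 22, 238–270.

Düker, M.-C., Ruiz-Medina, M. D. and Zoubouloglou, P. (2026). A Dobrushin–Major–Taqqu theorem for Hilbert space-valued random variables. arXiv:2611.06011.

Düker, M.-C. and Zoubouloglou, P. (2025). Scaling limits for sample autocovariance operators of Hilbert space-valued linear processes. arXiv:2506.17168.

Durand, A. and Roueff, F. (2024). Hilbert space-valued fractionally integrated autoregressive moving average processes with long memory operators. *J. Statist. Plann. Inference*.

Fox, R. and Taqqu, M. S. (1986). Large-sample properties of parameter estimates for strongly dependent stationary Gaussian time series. *Ann. Statist.* 14, 517–532.

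Giraitis, L. and Surgailis, D. (1990). A central limit theorem for quadratic forms in strongly dependent linear variables and its application to asymptotical normality of Whittle's estimate. *Probab. Theory Related Fields* 86, 87–104.

Horváth, L. and Kokoszka, P. (2008). Sample autocovariances of long-memory time series. *Bernoulli* 14, 405–418.

Hunt, R., Muckenhoupt, B. and Wheeden, R. (1973). Weighted norm inequalities for the conjugate function and Hilbert transform. *Trans. Amer. Math. Soc.* 176, 227–251.

Ibragimov, R. and Müller, U. K. (2010). $t$-statistic based correlation and heterogeneity robust inference. *J. Bus. Econom. Statist.* 28, 453–468.

Li, D., Robinson, P. M. and Shang, H. L. (2020). Long-range dependent curve time series. *J. Amer. Statist. Assoc.* 115, 957–971.

Mas, A. (2002). Weak convergence for the covariance operators of a Hilbertian linear process. *Stochastic Process. Appl.* 99, 117–135.

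NIST Digital Library of Mathematical Functions (DLMF), Chapter 25.

Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

Port, S. C. and Stone, C. J. (1978). *Brownian Motion and Classical Potential Theory*. Academic Press.

Rosenblatt, M. (1961). Independence and dependence. *Proc. Fourth Berkeley Symp. Math. Statist. Probab.* 2, 431–443.

Ruiz-Medina, M. D. (2022). Spectral analysis of multifractional LRD functional time series. *Fract. Calc. Appl. Anal.* 25.

Trefethen, L. N. (2020). Quantifying the ill-conditioning of analytic continuation. *BIT* 60, 901–915.

Zhai, P. S., Kolar, M. and Wu, W. B. (2026). Simultaneous inference for covariance and precision matrices of long-range dependent time series. arXiv:2604.16219.
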